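\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\UU}{\mathbb{U}}
\newcommand{\Pf}{\mathcal{P}_{\mathrm{fin}}}

\title{Universal Diversities: Value Sets and the Extent of Homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Urysohn diversity $\UU$ of Bryant, Nies and Tupper is the unique complete separable diversity that is universal and ultrahomogeneous. We sharpen their theorem in two respects: (a) \emph{values}: we determine all sets $S$ of reals for which the theorem holds for diversities with values in $S$, answering a question of theirs; (b) \emph{homogeneity}: whenever the resulting diversity is not discrete, we determine the subsets all of whose embeddings extend to automorphisms. In $\UU$ these are exactly the sets with finite covers of arbitrarily small total diversity. In particular $\UU$ is not compact homogeneous, in contrast with the Urysohn metric space and contrary to an earlier assertion.
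\end{abstract}

\noindent\textbf{Keywords:} diversities, Urysohn space, four values condition, ultrahomogeneity, compact homogeneity

\section{Introduction}

Urysohn's metric space \cite{Urysohn} is complete and separable, contains a copy of each separable metric space, and has an auto-isometry extending any given isometry between finite subsets. The last two properties are called \emph{universality} and \emph{ultrahomogeneity}.

The limits of this theorem are well understood. One can restrict the distances to a set $S$. Delhomm\'e, Laflamme, Pouzet and Sauer \cite{DLPS} showed that finite metric spaces with distances in $S$ can be amalgamated exactly when $S$ satisfies their \emph{four values condition}, and Sauer \cite{Sauer} went on to find all $S$ that admit a complete separable space of Urysohn's kind. One can also try to extend isometries between infinite sets. Huhunai\v{s}vili \cite{Huh} showed that this is possible for compact sets, and Melleray \cite{Melleray} showed that no other closed set has all of its isometric embeddings extendable.

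This paper treats both problems for \emph{diversities}, which are due to Bryant and Tupper \cite{BT}. A diversity is a set $X$ with a function $\delta$ from the family $\Pf(X)$ of its finite subsets to $[0,\infty)$ such that
\begin{quote}
(D1) $\delta(A)=0$ exactly when $|A|\le 1$;\\
(D2) $\delta(D)\le\delta(A)+\delta(B)$ whenever $D\subseteq A\cup B$ and $A\cap B\neq\emptyset$.
\end{quote}
Metric notions always refer to the induced metric $d(x,y)=\delta(\{x,y\})$, and \emph{Polish} means complete and separable. Bryant, Nies and Tupper \cite{BNT} proved that there is a unique universal ultrahomogeneous Polish diversity $\UU$. In their closing section they raise the problem of restricting the values to a set $S$. They also assert, with a reference to the metric argument, that isomorphic compact subsets of $\UU$ are always automorphic.

Our first result, Theorem~\ref{thm:A}, solves their problem. Let $0\in S\subseteq[0,\infty)$. There is an ultrahomogeneous Polish $S$-valued diversity $\UU_S$, universal for separable $S$-valued diversities, if and only if $S$ satisfies the four values condition and is closed (when $0$ is a limit point of $S$) or countable (when it is not). This diversity is unique, and $\UU_{[0,\infty)}=\UU$. Thus the admissible sets $S$ are the same as in Sauer's theorem.

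For homogeneity the answer differs from the metric one. Call $K\subseteq\UU_S$ a \emph{set of homogeneity} if every embedding of $K$ into $\UU_S$ extends to an automorphism. Our second result, Theorem~\ref{thm:B}, describes these sets whenever $0$ is a limit point of $S$. For $\UU$ it says that $K$ is a set of homogeneity if and only if
\[
\inf\Big\{\sum_{i=1}^n\ \sup_{A\in\Pf(K_i)}\delta(A)\ :\ n\ge1,\ K=K_1\cup\dots\cup K_n\Big\}=0 .
\]
This is the largest class of sets to which the ultrahomogeneity of $\UU$ can be extended. When $\delta$ is the diameter, it includes the middle thirds Cantor set but not the unit interval. So the assertion about compact sets in \cite{BNT} is false. In fact $\UU_S$ is compact homogeneous exactly when $S$ contains no interval $[0,a]$ with $a>0$.

The main step towards the first result is an amalgamation theorem. A one-point amalgamation of metric spaces requires a single new distance. For diversities it requires a value for every subset of the base, and these values constrain one another. We first solve the constraints with initial segments of $S$ in place of numbers, and then select numbers from the segments in decreasing order. For the second result we use an omitting types argument to reduce homogeneity to a property of the one-point extensions of $K$. We then read off the geometry of $K$ from three particular kinds of extension.

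The closest work on diversities since \cite{BNT} is the following. Bryant, Nies and Tupper \cite{BNT2} recovered $\UU$ from a Fra\"iss\'e theory based on a bounded amalgamation property. Hallb\"ack \cite{Hallback} constructed the countable rational-valued analogue of $\UU$ and studied the automorphism groups of both. The integer-valued analogue appears in Barritault, Jahel and Joseph \cite[Section 5.3]{BJJ}. In all these cases the set of values is closed under addition. We know of no earlier treatment of general $S$, or of any earlier description of the sets of homogeneity of $\UU$.

\section{Background and Preliminaries}

Throughout, $0\in S\subseteq[0,\infty)$. An \emph{$S$-diversity} is a diversity with values in $S$. An \emph{embedding} is a map $\phi$ with $\delta(\phi A)=\delta(A)$ for all finite $A$, and an \emph{isomorphism} is a surjective embedding. An $S$-diversity is \emph{universal} if every separable $S$-diversity embeds in it. It is \emph{ultrahomogeneous} if every isomorphism between finite subsets extends to an automorphism. A metric space with distances in $S$ becomes an $S$-diversity, its \emph{diameter diversity}, on letting $\delta(A)$ be the diameter of $A$.

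The function $\delta(\{x_1,\dots,x_k\})$ is $1$-Lipschitz in each variable \cite[Prop.~10]{BNT}. Consequently the completion of a diversity is a diversity, and an embedding of a dense subset into a complete diversity extends to the whole space \cite[Lemma~13]{BNT}.

\begin{defn}
A function $f\colon\Pf(X)\to[0,\infty)$ with $f(\emptyset)=0$ is \emph{subadmissible} if
\begin{quote}
{\rm (A1)} $f(D)\le f(A)+f(B)$ whenever $D\subseteq A\cup B$;\\
{\rm (A2)} $f(D)\le f(A)+\delta(C)$ whenever $D\subseteq A\cup C$ and $A\cap C\ne\emptyset$.
\end{quote}
It is \emph{admissible} if also $f\ge\delta$. We write $E_S(X)$ for the set of admissible functions with values in $S$.
\end{defn}

Note that (A1) makes $f$ monotone. If $f$ and $g$ are subadmissible and $t\ge0$, then $\max(f,g)$ and $\min(f,t)$ are subadmissible.

Put $\kappa_z(A)=\delta(A\cup\{z\})$. By \cite[Lemma~2]{BNT}, whose conditions are equivalent to ours, $f$ is admissible if and only if $f=\kappa_z$ on $\Pf(X)$ for some diversity $X\cup\{z\}$ extending $X$, where $z\in X$ is allowed. We then say that $z$ \emph{realizes} $f$. Write $\|f-g\|_L=\sup_{A\in\Pf(L)}|f(A)-g(A)|$. The Lipschitz property gives, for admissible $f$ and $x\in X$,
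\begin{equation}\label{eq:lip}
\|\kappa_y-\kappa_z\|_X\le d(y,z),\qquad \|f-\kappa_x\|_X\le f(\{x\}).
\end{equation}

A triple of non-negative numbers is a \emph{triangle} if each is at most the sum of the other two.

\begin{defn}[\cite{DLPS}]
The set $S$ satisfies the \emph{four values condition} if, whenever $(x,a_1,a_2)$ and $(x,b_1,b_2)$ are triangles with entries in $S$, there is $y\in S$ such that $(y,a_1,b_1)$ and $(y,a_2,b_2)$ are triangles.
\end{defn}

\section{Extensions of $S$-valued admissible functions}

In this section $S$ satisfies the four values condition. We first need a substitute for addition. Let $\widehat S$ be the set of non-empty downward closed subsets of $S$. It is totally ordered by inclusion, which we write as $\le$. Define
\[
I\oplus J=\{t\in S: t\le a+b\text{ for some }a\in I,\ b\in J\}.
\]
We identify $s\in S$ with $S\cap[0,s]$, so that $s\le I$ means $s\in I$. The operation $\oplus$ is commutative and monotone and has identity $0$. The link between associativity and the four values condition is known; see Conant \cite{Conant}, who also works with a space of cuts. We include a proof of the form we use.

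\begin{lem}
The operation $\oplus$ is associative.
\end{lem}
\begin{proof}
By commutativity it suffices to prove $(I\oplus J)\oplus L\le I\oplus(J\oplus L)$. So let $a,b,e,t,v\in S$ satisfy $t\le a+b$ and $v\le t+e$. We need $y\in S$ with $y\le b+e$ and $v\le a+y$. If $v$ is at most $a+b$, $a+e$ or $b+e$, take $y=b$, $y=e$ or $y=v$ respectively. Otherwise $v>\max(t,e)$ and $t\ge v-e>\max(a,b)$, so $(t,a,b)$ and $(t,v,e)$ are triangles. The four values condition gives $y\in S$ such that $(y,a,v)$ and $(y,b,e)$ are triangles.
\end{proof}

For $a,b,t\in S$ we have $t\le a\oplus b$ if and only if $t\le a+b$. Hence for $S$-valued functions we may replace $+$ by $\oplus$ in (D2), (A1) and (A2). If $S$ is closed, then $a\oplus b=\max(S\cap[0,a+b])$ belongs to $S$.

Let $A,B$ be finite subsets of an $S$-diversity. We define the \emph{cost} of a map $p\colon A\to B$, and the cost of attaching $A$ to $B$, by
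\[
c(p)=\bigoplus_{b\in B}\delta\big(p^{-1}(b)\cup\{b\}\big),\qquad c(A,B)=\min_{p\colon A\to B}c(p).
\]
We use $c(A,B)$ only when such a map exists, that is, when $B\neq\emptyset$ or $A=\emptyset$. Clearly $c(A,B)=0$ if $A\subseteq B$.

\begin{lem}\label{lem:cost}
The cost has the following properties.\\
(i) $c(D,B\cup B')\le c(A,B)\oplus c(A',B')$ if $D\subseteq A\cup A'$.\\
(ii) $c(D,B)\le c(A,B)\oplus\delta(C)$ if $D\subseteq A\cup C$ and $A\cap C\ne\emptyset$.\\
(iii) Let $g=\delta$ or $g\in E_S(A\cup B)$, and let $p\colon A\to B$. Then $g(A)\le g(B)\oplus c(p)$. If $p$ is onto, then also $g(B)\le g(A)\oplus c(p)$.
\end{lem}
\begin{proof}
(i) Take optimal maps $p\colon A\to B$ and $p'\colon A'\to B'$. Use $p$ on $D\cap A$ and $p'$ on $D\setminus A$. For $b\in B\cap B'$, apply (D2) to the sets $p^{-1}(b)\cup\{b\}$ and $(p')^{-1}(b)\cup\{b\}$.

(ii) Take an optimal $p\colon A\to B$ and a point $a\in A\cap C$. Use $p$ on $D\cap A$ and send $D\setminus A$ to $p(a)$. Only the fibre over $p(a)$ can grow, and (D2) applies because the original fibre meets $C$.

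(iii) Add the sets $p^{-1}(b)\cup\{b\}$ to $B$ one at a time, applying (D2) or (A2) at each step. Each of them meets $B$, and together they cover $A$. If $p$ is onto, each of them meets $A$ and together they cover $B$, so we can start from $A$ instead.
\end{proof}

The next result is our amalgamation theorem. The formula for $H$ in its proof adapts the maximal extension of \cite[Section~4]{BNT}. The bound on $h(\{y\})$ plays the part of the bounded amalgamation property of \cite{BNT2}.

\begin{thm}\label{thm:amalg}
Let $Y$ be a finite $S$-diversity, $F\subseteq Y$ and $f\in E_S(F)$. Suppose that $y\in Y$ and $s\in S$ satisfy $\|f-\kappa_y\|_F\le s$. Then $f$ has an extension $h\in E_S(Y)$ with $h(\{y\})\le s$.
\end{thm}

The hypothesis always holds for $s=\max(f(F),\delta(Y))$, so every $f\in E_S(F)$ has some extension in $E_S(Y)$.

\begin{proof}
We first find a solution with values in $\widehat S$. For $B\subseteq F\cup\{y\}$ put $w(B)=f(B)$ if $B\subseteq F$, and $w(B)=f(B\cap F)\oplus s$ otherwise. Then $w(B\cup B')\le w(B)\oplus w(B')$ by (A1). Also $\delta(B)\le w(B)$, by admissibility in the first case and by the hypothesis on $s$ in the second. For $A\subseteq Y$ define
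\[
H(A)=\min_{B\subseteq F\cup\{y\}}\ w(B)\oplus c(A,B).
\]
Parts (i) and (ii) of Lemma~\ref{lem:cost} show that $H$ satisfies (A1) and (A2) with $\oplus$ in place of $+$. Part (iii) shows that $H\ge\delta$. Moreover $H(\{y\})\le w(\{y\})\le s$; when $y\in F$, the last inequality is the hypothesis evaluated at $\{y\}$.

We claim that $H(A)=f(A)$ for $A\subseteq F$. Taking $B=A$ gives $H(A)\le f(A)$. Conversely, let $p\colon A\to B$. If $B\subseteq F$, then $f(A)\le w(B)\oplus c(p)$ by Lemma~\ref{lem:cost}(iii). Otherwise $y\in B\setminus F$. Let $A_y=p^{-1}(y)$, and let $p'\colon A\setminus A_y\to B\cap F$ be the restriction of $p$. Then
\[
f(A)\le f(A\setminus A_y)\oplus f(A_y)\le f(B\cap F)\oplus c(p')\oplus\delta(A_y\cup\{y\})\oplus s=w(B)\oplus c(p).
\]
This proves the claim.

We now pass from $\widehat S$ to $S$. Begin with $h(A)=f(A)$ for $A\subseteq F$ and $h(A)=\delta(A)$ for the other subsets of $Y$, and call all subsets unmarked. We will only raise values of $h$, always keeping $h(A)\in H(A)$. While unmarked sets remain, choose one, $D$, with $h(D)$ as large as possible, and mark it. Then treat in turn every instance of (A1) and (A2) that has $D$ on the left:
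\begin{itemize}
\item If $D\subseteq A\cup B$, then $h(D)\in H(A)\oplus H(B)$. So there are $a\in H(A)$ and $b\in H(B)$ with $h(D)\le a+b$. Replacing each by its minimum with $h(D)$, we may assume $a,b\le h(D)$. Replace $h(A)$ by $\max(h(A),a)$, and then $h(B)$ by $\max(h(B),b)$.
\item If $D\subseteq A\cup C$ and $A\cap C\ne\emptyset$, there is likewise $a\in H(A)$ with $a\le h(D)\le a+\delta(C)$. Replace $h(A)$ by $\max(h(A),a)$.
\end{itemize}
No value is raised above $h(D)$ during this step. By induction, every marked set always has a value at least that of every unmarked set, and the value of a marked set never changes. Thus, once an inequality has been treated, its left side is fixed and its right side can only increase.

When all sets are marked, $h$ satisfies (A1) and (A2), and $\delta\le h\le H$. On subsets of $F$ we have $f\le h\le H=f$. Finally, $h(\{y\})\le H(\{y\})\le s$.
\end{proof}

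\section{Construction of the $S$-valued analogue of $\UU$}

With Theorem~\ref{thm:amalg} in hand, we can follow the classical route through the extension property, as in \cite{Urysohn,Sauer,BNT}. We state that property relative to a subset, for later use.

\begin{defn}
An $S$-diversity $X$ has the \emph{extension property over} $K\subseteq X$ if, for every finite $P\subseteq X$, every $f\in E_S(K\cup P)$ is realized by a point of $X$. When $K=\emptyset$ we just speak of the \emph{extension property}.
\end{defn}

\begin{lem}\label{lem:baf}
Let $X$ and $Y$ be Polish $S$-diversities.\\
(i) If $X$ has the extension property over $K$ and $Y$ has it over $L$, then every isomorphism $K\to L$ extends to an isomorphism $X\to Y$.\\
(ii) If $Y$ has the extension property, then it is universal.
\end{lem}
\begin{proof}
(i) Let $\phi\colon K\cup P\to L\cup Q$ be an isomorphism with $P,Q$ finite, and let $x\in X$. The function $A\mapsto\kappa_x(\phi^{-1}A)$ lies in $E_S(L\cup Q)$. Sending $x$ to a point that realizes it extends $\phi$. Symmetrically, any point of $Y$ can be added to the range. Alternating these steps along dense sequences gives an isomorphism between dense subsets. It extends to an embedding of $X$ whose image is dense and complete, and so equals $Y$.

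(ii) Start from the empty map, use only the first kind of step along a dense sequence of the given separable $S$-diversity, and extend by continuity.
\end{proof}

\begin{thm}\label{thm:A}
There is a universal ultrahomogeneous Polish $S$-diversity if and only if $S$ satisfies the four values condition and either\\
(a) $0$ is isolated in $S$ and $S$ is countable, or\\
(b) $0$ is a limit point of $S$ and $S$ is closed.\\
Such a diversity $\UU_S$ has the extension property and is unique up to isomorphism.
\end{thm}
\begin{proof}
$\Rightarrow$: Let $X$ be such a diversity. Given a finite $F\subseteq X$ and $f\in E_S(F)$, embed the corresponding extension $F\cup\{z\}$ in $X$, and move the copy of $F$ back to $F$ by an automorphism. This proves the extension property, and uniqueness follows from Lemma~\ref{lem:baf}.

The conditions on $S$ are obtained as for metric spaces \cite{Sauer}. Every element of $S$ is a distance in $X$. Applying the extension property to diameter diversities on at most three points, we see that if $(d(v,w),a_1,a_2)$ is a triangle in $S$, then some point is at distances $a_1,a_2$ from $v,w$. Given triangles $(x,a_1,a_2)$ and $(x,b_1,b_2)$, choose $v,w$ at distance $x$ and take such a point for each triangle. The distance between these two points witnesses the four values condition.

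If $0$ is isolated in $S$, then $X$ is discrete and separable, so $X$ and $S$ are countable. Suppose that $0$ is a limit point, and let $t>0$ lie in the closure of $S$. Choose a decreasing sequence $s_n\in S$ with $0<s_n\le2^{-n-1}t$, and $t_n\in S$ with $|t_n-t|\le s_n/2$. Each $(t_n,t_{n+1},s_n)$ is a triangle. So we can choose $v,x_0,x_1,\ldots$ with $d(v,x_n)=t_n$ and $d(x_n,x_{n+1})=s_n$. Then $t=d(v,\lim x_n)\in S$.

$\Leftarrow$: For a finite $S$-diversity $F$, the set $E_S(F)$ lies in a Euclidean space, and so has a countable dense subset $\mathcal D_F$. In case (a) take $\mathcal D_F=E_S(F)$. Build finite $S$-diversities $X_0\subseteq X_1\subseteq\cdots$, starting from one point. At stage $n$, take some $F\subseteq X_n$ and $f\in\mathcal D_F$, extend $f$ to $X_n$ by Theorem~\ref{thm:amalg}, and adjoin a point realizing the extension. Each stage creates only countably many pairs $(F,f)$, so we can arrange that every pair is eventually treated. Let $X_\omega$ be the union and $X$ its completion. By Lemma~\ref{lem:baf}, it suffices to show that $X$ is an $S$-diversity with the extension property. In case (a) this is clear, since $X=X_\omega$.

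In case (b), $X$ is an $S$-diversity because $S$ is closed. Let $F\subseteq X$ be finite, $f\in E_S(F)$ and $\eta>0$. For each point of $F$ choose a point of $X_\omega$ within distance $\eta$, and let $F'$ be the set of chosen points. Extend $f$ to $h\in E_S(F\cup F')$, and take $z\in X_\omega$ with $\|h-\kappa_z\|_{F'}\le\eta$. Since $h$ and $\kappa_z$ are $1$-Lipschitz in each point, $\|f-\kappa_z\|_F\le(2|F|+1)\eta$. So $S$-valued admissible functions on finite subsets of $X$ are realized up to any positive error.

Now fix $s_n\in S$ with $0<s_n\le2^{-n}$, and choose $z_0$ with $\|f-\kappa_{z_0}\|_F\le s_0$. Suppose $\|f-\kappa_{z_n}\|_F\le s_n$. By Theorem~\ref{thm:amalg}, $f$ extends to $h_n\in E_S(F\cup\{z_n\})$ with $h_n(\{z_n\})\le s_n$. Let $z_{n+1}$ realize $h_n$ up to error $s_{n+1}$. Then $\|f-\kappa_{z_{n+1}}\|_F\le s_{n+1}$ and $d(z_n,z_{n+1})\le s_n+s_{n+1}$. The sequence $(z_n)$ converges, and its limit realizes $f$.
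\end{proof}

Applying Theorem~\ref{thm:amalg} to $F\cup\{y\}$, and then the extension property, gives the following.

\begin{cor}\label{cor:near}
Let $F\subseteq\UU_S$ be finite, $f\in E_S(F)$, $y\in\UU_S$ and $s\in S$. If $\|f-\kappa_y\|_F\le s$, then $f$ is realized by a point $z\in\UU_S$ with $d(y,z)\le s$.
\end{cor}

\section{Isolated admissible functions}

In this section and the next, $S$ is closed, satisfies the four values condition, and has $0$ as a limit point. We let $K$ be a non-empty subset of $\UU_S$, and ask which members of $E_S(K)$ are realized over every copy of $K$. The answer is modelled on the omitting types theorem for metric structures \cite[Section~12]{BBHU}, but we prove it directly.

\begin{defn}
A function $f\in E_S(K)$ is \emph{isolated} if for every $\epsilon>0$ there are a finite $F\subseteq K$ and $\eta>0$ such that, for all $g\in E_S(K)$,
\[
\|f-g\|_F\le\eta\quad\Longrightarrow\quad\|f-g\|_K\le\epsilon .
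\]
We then say that $F$ \emph{determines $f$ to within $\epsilon$}. Every larger finite subset of $K$ does so too.
\end{defn}

\begin{prop}\label{prop:omit}
A function $f\in E_S(K)$ is isolated if and only if, for every embedding $\phi\colon K\to\UU_S$, there is $z\in\UU_S$ with $\kappa_z(\phi A)=f(A)$ for all finite $A\subseteq K$.
\end{prop}
\begin{proof}
$\Rightarrow$: Being isolated is preserved by isomorphisms, so we may assume that $\phi$ is the inclusion. Fix $s_n\in S$ with $0<s_n\le 2^{-n}$, and let $F_n$ determine $f$ to within $s_n$. Let $z_0$ realize $f$ on $F_0$. If $z_n$ realizes $f$ on $F_n$, then $\|f-\kappa_{z_n}\|_K\le s_n$. So Corollary~\ref{cor:near} gives $z_{n+1}$ realizing $f$ on $F_{n+1}$ with $d(z_n,z_{n+1})\le s_n$. By \eqref{eq:lip}, the limit of $(z_n)$ realizes $f$ on $K$.

$\Leftarrow$: Suppose the definition of isolation fails for $\epsilon$, and choose $s\in S$ with $0<2s\le\epsilon$. Let $(w_n)$ be dense in $\UU_S$ and $(x_n)$ dense in $K$. We define an embedding $\phi$ by finite stages, starting from the empty map. Stage $n$ will put $x_n$ in the domain and provide a finite subset $A_n$ of the domain with
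\begin{equation}\label{eq:omit}
|\kappa_{w_n}(\phi A_n)-f(A_n)|>s/2 .
\end{equation}

Let $F$ be the domain at the start of stage $n$, and define $h\in E_S(F)$ by $h(A)=\kappa_{w_n}(\phi A)$. If $\|h-f\|_F>s/2$, a suitable $A_n$ already exists. Otherwise choose $g\in E_S(K)$ and a finite $A_n\subseteq K$ with $\|f-g\|_F\le s/2$ and $|f(A_n)-g(A_n)|>\epsilon$. Let $y\in\UU_S$ realize $g$ on $F\cup A_n$. Then $\|h-\kappa_y\|_F\le s$, so by Corollary~\ref{cor:near} some $z$ with $d(y,z)\le s$ realizes $h$. Hence
\[
|\kappa_z(A_n)-f(A_n)|>\epsilon-s\ge s .
\]
Since $z$ realizes $h$, ultrahomogeneity gives an automorphism that agrees with $\phi$ on $F$ and sends $z$ to $w_n$. Use it to extend $\phi$ to $F\cup A_n$; then \eqref{eq:omit} holds. In either case, finish the stage by extending $\phi$ to $x_n$, using ultrahomogeneity again.

The resulting map extends by continuity to an embedding $\phi$ of $K$. Any $w\in\UU_S$ is within $s/2$ of some $w_n$, and then $\kappa_w(\phi A_n)\neq f(A_n)$ by \eqref{eq:lip} and \eqref{eq:omit}.
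\end{proof}

\section{Small sets, rigidity, and sets of homogeneity}

We now find the sets $K$ for which every member of $E_S(K)$ is isolated. There is one local condition and one condition at infinity. For an arbitrary subset $L$ of a diversity, write $\delta(L)=\sup_{A\in\Pf(L)}\delta(A)$.

\begin{defn}
A set $L$ is \emph{null} if for every $\epsilon>0$ it is a finite union $L_1\cup\dots\cup L_n$ with $\sum_i\delta(L_i)\le\epsilon$. The set $S$ is \emph{solid} if it contains $[0,a]$ for some $a>0$. If $S$ is solid, the \emph{small} subsets of $\UU_S$ are the null sets. If $S$ is not solid, they are the totally bounded sets.
\end{defn}

Finite sets are small, as are subsets and finite unions of small sets.

Fix any point $o\in K$ and write $u=\kappa_o$. For $r>0$ and finite $A$, let
\[
I_r(A)=\{t\in S: t\ge\delta(A),\ |t-u(A)|\le r\}.
\]
By \eqref{eq:lip}, $I_r(A)$ contains $f(A)$ whenever $A\subseteq K$, $f\in E_S(K)$ and $f(\{o\})\le r$.

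\begin{defn}
The set $K$ is \emph{rigid at infinity} if for all $r,\epsilon>0$ there is $M\geq0$ such that $I_r(A)$ has diameter at most $\epsilon$ for every finite $A\subseteq K$ with $u(A)>M$.
\end{defn}

This condition holds vacuously when $\delta(K)<\infty$. We begin by showing that our two conditions are sufficient.

\begin{lem}\label{lem:idem}
If $S$ is not solid, then it has arbitrarily small elements $e>0$ with $e\oplus e=e$.
\end{lem}
\begin{proof}
There are arbitrarily small $t>0$ outside $S$. Given one, choose $s\in S$ with $0<s<\operatorname{dist}(t,S)$, and let $e_n$ be the $\oplus$-sum of $n$ copies of $s$. By induction $e_n<t$ for all $n$, so $e=\sup_n e_n$ lies in $S\cap(0,t]$. Choose $n$ with $e_n+s\ge e$. Then $e_{n+1}=e$, and so $e\oplus e=e_{2n+2}=e$.
\end{proof}

\begin{lem}\label{lem:approx}
Let $L$ be small and $\epsilon>0$. There are a finite $F\subseteq L$ and a map $p\colon L\to F$ such that $|g(A)-g(pA)|\le\epsilon$ for all finite $A\subseteq L$, both for $g=\delta$ and for all $g\in E_S(L)$. In particular $\delta(L)<\infty$.
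\end{lem}
\begin{proof}
Partition $L$ into non-empty sets $L_1,\dots,L_n$ as follows. If $S$ is solid, arrange that $\sum_i\delta(L_i)\le\epsilon$. Otherwise take $e\le\epsilon$ as in Lemma~\ref{lem:idem}, and arrange that each $L_i$ has diameter at most $e$. In the second case, (D2) gives $\delta(B)\le e\oplus\dots\oplus e=e$ for every finite $B\subseteq L_i$.

Let $p$ send all of $L_i$ to one chosen point of $L_i$. In both cases, the restriction of $p$ to a map from $A$ onto $pA$ has cost at most $\epsilon$. Now apply Lemma~\ref{lem:cost}(iii).
\end{proof}

\begin{prop}\label{prop:suff}
If the bounded subsets of $K$ are small and $K$ is rigid at infinity, then every $f\in E_S(K)$ is isolated.
\end{prop}
\begin{proof}
Given $\epsilon>0$, put $r=f(\{o\})+\epsilon$ and take $M$ from the definition of rigidity. Apply Lemma~\ref{lem:approx} to $L=\{x\in K:d(o,x)\le M\}$ to obtain $F$ and $p$. Let $g\in E_S(K)$ satisfy $\|f-g\|_{F\cup\{o\}}\le\epsilon$, and let $A\subseteq K$ be finite. If $u(A)>M$, then $f(A)$ and $g(A)$ both lie in $I_r(A)$, so they differ by at most $\epsilon$. Otherwise $A\subseteq L$, and $|f(A)-g(A)|\le|f(pA)-g(pA)|+2\epsilon\le3\epsilon$.
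\end{proof}

For the converse we need a supply of admissible functions. If $g$ is subadmissible with values in $S$, and $r\in S$, let $r\oplus g$ be the function with value $r\oplus g(A)$ on non-empty $A$ and value $0$ on $\emptyset$. The $\oplus$ forms of (A1) and (A2), together with associativity, show that $r\oplus g$ is subadmissible. In particular, taking $g=0$, the function $\mathbf 1_r$ equal to $r$ on all non-empty sets is subadmissible.

\begin{lem}\label{lem:split}
Let $b>0$ with $[0,2b]\subseteq S$, and let $x\in K$. Suppose that $f=\max(\kappa_x,\mathbf 1_b)\in E_S(K)$ is isolated. Then for each $\epsilon\in(0,b)$ there is $N\ge1$ such that every finite $A\subseteq K$ with $\kappa_x(A)\le b$ can be partitioned into sets $A_1,\dots,A_N$, possibly empty, with $\sum_i\delta(A_i)\le\epsilon$.
\end{lem}
\begin{proof}
Since $[0,2b]\subseteq S$, induction on $n$ shows that for $s_1,\dots,s_n\in S$,
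\begin{equation}\label{eq:solid}
\min(2b,\ s_1\oplus\dots\oplus s_n)=\min(2b,\ s_1+\dots+s_n).
\end{equation}
Let $F\neq\emptyset$ determine $f$ to within $\epsilon$, and put $N=|F|$. The function $c(\cdot,F)$ is subadmissible by Lemma~\ref{lem:cost}. Therefore $g=\max(\kappa_x,\ b\oplus c(\cdot,F))$ belongs to $E_S(K)$. It agrees with $f$ on subsets of $F$, so $\|f-g\|_K\le\epsilon$.

If $A\ne\emptyset$ and $\kappa_x(A)\le b$, then $f(A)=b$, and so $b\oplus c(A,F)\le b+\epsilon<2b$. By \eqref{eq:solid}, the fibres of an optimal map $A\to F$ form the required partition.
\end{proof}

\begin{prop}\label{prop:nec}
Suppose that $K$ is closed and every member of $E_S(K)$ is isolated. Then the bounded subsets of $K$ are small and $K$ is rigid at infinity.
\end{prop}
\begin{proof}
\emph{Bounded subsets are totally bounded.} Otherwise $K$ contains a bounded sequence $(x_n)$ with $d(x_n,x_m)\ge\gamma>0$ for $n\neq m$. Let $f(A)$ be the limit of the bounded sequence $\kappa_{x_n}(A)$ along a fixed non-principal ultrafilter. Since $S$ is closed, $f\in E_S(K)$. For each finite $F\subseteq K$ and $\eta>0$, some $n$ has $\|f-\kappa_{x_n}\|_F\le\eta$. But $f(\{x_n\})\ge\gamma$ and $\kappa_{x_n}(\{x_n\})=0$ for all $n$. So $f$ is not isolated, a contradiction.

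\emph{If $S$ is solid, bounded subsets are null.} By the first part, closed bounded subsets of $K$ are compact. So it suffices to show that each $x\in K$ has a null neighbourhood in $K$. Fix $b>0$ with $[0,2b]\subseteq S$. Let $N_0$ be given by Lemma~\ref{lem:split} for $\epsilon=b/3$, and put
\[
\rho=\frac{b}{3N_0},\qquad L=\{y\in K:d(x,y)\le\rho\}.
\]
If $A\subseteq L$ is finite and $\kappa_x(A)\le b$, then the partition from the lemma gives
\[
\kappa_x(A)\le\sum_{i=1}^{N_0}\kappa_x(A_i)\le\sum_{i=1}^{N_0}\big(\delta(A_i)+\rho\big)\le\frac{2b}3 .
\]
Adding a point of $L$ to $A$ raises $\kappa_x(A)$ by at most $\rho\le b/3$. By induction on $|A|$, we conclude that $\kappa_x(A)\le b$ for \emph{every} finite $A\subseteq L$.

Now take any $\epsilon\in(0,b)$, with its corresponding $N$. For finite $A\subseteq L$, the set
\[
\Big\{q\in\{1,\dots,N\}^L:\ \sum_{i=1}^N\delta\big(A\cap q^{-1}(i)\big)\le\epsilon\Big\}
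\]
is closed in the product topology and non-empty, and it shrinks as $A$ grows. By compactness, some $q$ lies in all of these sets. Then $\sum_i\delta(q^{-1}(i))\le\epsilon$. Hence $L$ is null.

\emph{$K$ is rigid at infinity.} Let $r,\epsilon>0$. If $S$ is bounded there is nothing to prove. Otherwise we may increase $r$ so that $r\in S$. Let $F$ determine $f=r\oplus u\in E_S(K)$ to within $\epsilon$, and put $m=f(F)$. Let $A\subseteq K$ be finite with $u(A)>m+\epsilon$, and let $t\in I_r(A)$. It suffices to show that
\[
f(A)-\epsilon\le t\le f(A).
\]
The upper bound holds because $t\in S$ and $t\le u(A)+r$.

For the lower bound, consider $\min(u,t)$ on subsets of $A$. It belongs to $E_S(A)$ because $t\ge\delta(A)$, and it is within $r$ of $u$ there because $u(A)\le t+r$. By Corollary~\ref{cor:near} it is realized by a point $z$ with $d(o,z)\le r$. Then $\kappa_z(A)\le t$, and $\kappa_z\le f$ on $\Pf(K)$. So the function
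\[
g=\max\big(\kappa_z,\ \min(f,m)\big)\in E_S(K)
\]
agrees with $f$ on subsets of $F$. Hence $g(A)\ge f(A)-\epsilon>m$. This forces $g(A)=\kappa_z(A)$, and therefore $t\ge f(A)-\epsilon$.
\end{proof}

\begin{thm}\label{thm:B}
Suppose that $\UU_S$ exists and $0$ is a limit point of $S$. For non-empty $K\subseteq\UU_S$, and any choice of $o\in K$, the following are equivalent.\\
(i) Every embedding $K\to\UU_S$ extends to an automorphism of $\UU_S$.\\
(ii) For every separable $S$-diversity $Y$ extending $K$, every embedding $K\to\UU_S$ extends to an embedding $Y\to\UU_S$.\\
(iii) The bounded subsets of $K$ are small, and $K$ is rigid at infinity.
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii). Let $\phi\colon K\to\UU_S$ be given, and take any embedding $\psi\colon Y\to\UU_S$. Let $\alpha$ and $\beta$ be automorphisms extending $\phi$ and the restriction of $\psi$ to $K$, respectively. Then $\alpha\beta^{-1}\psi$ extends $\phi$.

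(ii)$\Rightarrow$(iii). Let $\overline K$ be the closure of $K$, let $f\in E_S(\overline K)$, and let $Y=\overline K\cup\{z\}$ be the corresponding extension. Given an embedding $\phi\colon\overline K\to\UU_S$, extend its restriction to $K$ to an embedding $\psi$ of $Y$. By continuity $\psi$ agrees with $\phi$ on $\overline K$, so $\kappa_{\psi(z)}(\phi A)=f(A)$ for all finite $A\subseteq\overline K$. By Proposition~\ref{prop:omit}, $f$ is isolated. Proposition~\ref{prop:nec} now gives (iii) for $\overline K$, and hence for $K$.

(iii)$\Rightarrow$(i). We first check that $K\cup P$ satisfies (iii) for every finite $P\subseteq\UU_S$. Its bounded subsets are clearly small. If $A\subseteq K\cup P$ is finite and $A'=A\cap K$, then $\delta(A')\le\delta(A)$ and $u(A')\le u(A)\le u(A')+u(P)$. So $I_r(A)\subseteq I_{r+u(P)}(A')$, and rigidity at infinity follows.

By Propositions~\ref{prop:suff} and~\ref{prop:omit}, $\UU_S$ has the extension property over $K$. If $\phi$ is an embedding of $K$, then $\phi K$ satisfies (iii) with base point $\phi(o)$, so $\UU_S$ also has the extension property over $\phi K$. Lemma~\ref{lem:baf} extends $\phi$ to an automorphism.
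\end{proof}

The condition at infinity can be dropped when $S$ has no long gaps.

\begin{cor}\label{cor:null}
In the setting of Theorem~\ref{thm:B}, suppose that $S$ is bounded, or that for some $\ell$ it meets every interval $[t,t+\ell]$ with $t\ge0$. Then the sets of homogeneity of $\UU_S$ are exactly the small sets. In particular, the sets of homogeneity of $\UU$ are exactly the null sets.
\end{cor}
\begin{proof}
A small set $K$ has $\delta(K)<\infty$ by Lemma~\ref{lem:approx}, so it satisfies (iii). Conversely, suppose $K$ satisfies (iii). It is enough to show that $u$ is bounded on $\Pf(K)$, since $K$ is then bounded and so small. This is clear if $S$ is bounded. In the other case, $I_{\ell+1}(A)$ always contains both $u(A)$ and a number at least $u(A)+1$, so rigidity at infinity forces $u$ to be bounded.
\end{proof}

\section{The relationship between homogeneity and compactness}

A diversity is \emph{compact homogeneous} if every isomorphism between compact subsets extends to an automorphism. The second part of the next result, with $S=[0,\infty)$, refutes the assertion in \cite[Section~7]{BNT}, even when the automorphism is only required to match the two sets.

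\begin{prop}
Suppose that $\UU_S$ exists.\\
1.\ If $S$ is not solid, then $\UU_S$ is compact homogeneous.\\
2.\ If $S$ is solid, then $\UU_S$ has two isomorphic compact subsets such that no automorphism maps one onto the other.
\end{prop}
\begin{proof}
1. If $0$ is isolated in $S$, compact sets are finite. Otherwise a compact set $K$ is small, so $\delta(K)<\infty$ and Theorem~\ref{thm:B} applies.

2. Let $[0,2b]\subseteq S$ with $b>0$, and let $K$ be a copy of $[0,b]$ with its diameter diversity. For any $x\in K$ we have $\kappa_x\le b$ on $\Pf(K)$, so $\mathbf 1_b=\max(\kappa_x,\mathbf 1_b)\in E_S(K)$. Every partition of $\{0,b/n,2b/n,\dots,b\}$ into $N$ parts has total diameter at least $(n+1-N)b/n$, which tends to $b$ as $n\to\infty$. By Lemma~\ref{lem:split}, $\mathbf 1_b$ is not isolated.

By Proposition~\ref{prop:omit}, there is a copy $K_1$ of $K$ in $\UU_S$ over which no point realizes $\mathbf 1_b$. By universality, there is a copy $K_2$ over which some point does. An automorphism mapping $K_2$ onto $K_1$ would send that point to one realizing $\mathbf 1_b$ over $K_1$.
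\end{proof}

We give three examples. First, the diameter diversity of a compact metric space is null exactly when the space has one-dimensional Hausdorff measure zero, since compactness allows countable covers to be replaced by finite ones. By Corollary~\ref{cor:null}, these are the compact diameter diversities that are sets of homogeneity in $\UU$.

Second, being a set of homogeneity in $\UU$ is not determined by the induced metric. Let $K$ consist of the centre $x_0$ and the leaves $x_1,x_2,\ldots$ of a star whose $n$th edge has length $1/n$. With the diameter diversity, this convergent sequence is null. If instead $\delta(A)$ is the length of the smallest subtree containing $A$, the metric is unchanged but $\delta(K)=\infty$, so $K$ is not null.

Third, Corollary~\ref{cor:null} needs its hypothesis on gaps. Let $S=\{0\}\cup\{3^n:n\in\mathbb Z\}$. Its triangles are the ultrametric ones, so it satisfies the four values condition. Here $I_r(A)$ is a single point once $u(A)>3r/2$. Thus every set is rigid at infinity, and a closed subset of $\UU_S$, bounded or not, is a set of homogeneity exactly when its closed balls are compact.

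\section{Questions}

Theorem~\ref{thm:B} does not cover the case where $0$ is isolated in $S$, in which $\UU_S$ is countable and discrete. There $S$ need not be closed, and the limits and $\oplus$-sums used in Proposition~\ref{prop:nec} may leave $S$. Must a bounded set of homogeneity be finite in this case?

If $K\subseteq\UU$ is not null, its embeddings into $\UU$ fall into at least two orbits under the automorphism group. Are there always continuum many orbits? It would also be interesting to know whether the infimum displayed in the introduction measures how far apart these orbits can be.

\begin{thebibliography}{99}

\bibitem{BJJ} R.~Barritault, C.~Jahel and M.~Joseph. On dissociated infinite permutation groups. arXiv:2504.14057.

\bibitem{BBHU} I.~Ben Yaacov, A.~Berenstein, C.~W.~Henson and A.~Usvyatsov. Model theory for metric structures. In \emph{Model Theory with Applications to Algebra and Analysis}, Vol.~2, Cambridge University Press, 2008.

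\bibitem{BNT} D.~Bryant, A.~Nies and P.~Tupper. A universal separable diversity. \emph{Anal. Geom. Metr. Spaces} 5 (2017). References are to arXiv:1509.07173.

\bibitem{BNT2} D.~Bryant, A.~Nies and P.~Tupper. Fra\"iss\'e limits for relational metric structures. \emph{J. Symb. Log.} 86 (2021). arXiv:1901.02122.

\bibitem{BT} D.~Bryant and P.~Tupper. Hyperconvexity and tight-span theory for diversities. \emph{Adv. Math.} 231 (2012), 3172--3198.

\bibitem{Conant} G.~Conant. Distance structures for generalized metric spaces. \emph{Ann. Pure Appl. Logic} 168 (2017). arXiv:1502.05002.

\bibitem{DLPS} C.~Delhomm\'e, C.~Laflamme, M.~Pouzet and N.~Sauer. Divisibility of countable metric spaces. \emph{European J. Combin.} 28 (2007), 1746--1769.

\bibitem{Hallback} A.~Hallb\"ack. Automorphism groups of universal diversities. \emph{Topology Appl.} 285 (2020). arXiv:2004.11798.

\bibitem{Huh} G.~E.~Huhunai\v{s}vili. On a property of Uryson's universal metric space. \emph{Dokl. Akad. Nauk SSSR} 101 (1955), 607--610.

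\bibitem{Melleray} J.~Melleray. On the geometry of Urysohn's universal metric space. \emph{Topology Appl.} 154 (2007). arXiv:math/0505508.

\bibitem{Sauer} N.~Sauer. Distance sets of Urysohn metric spaces. \emph{Canad. J. Math.} 65 (2013). arXiv:1107.4794.

\bibitem{Urysohn} P.~Urysohn. Sur un espace m\'etrique universel. \emph{Bull. Sci. Math.} 51 (1927), 43--64, 74--90.

\end{thebibliography}

\end{document}
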